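\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\e}{\mathrm e}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\setkomafont{title}{\normalfont\Large}
\title{Chemotactic collapse and the failure of global weak solvability in logistic-type parabolic--elliptic Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
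\noindent
In a ball $\Omega\subset\R^n$, $n\ge3$, we consider the Neumann problem for
\[
 u_t=\nabla\cdot((u+1)^{m-1}\nabla u-u\nabla v)+\lambda u-\mu|x|^\alpha u^{1+\kappa},
\]
coupled either to $0=\Delta v-\frac1{|\Omega|}\io u+u$ (JL) or to $0=\Delta v-v+u$ (PE).

For $m=1$, $\alpha=0$ and $n\ge4$ we determine the critical damping for radial weak solvability: (JL) has a global radial weak solution for every radial initial datum if and only if $\kappa\ge1$.

For both systems, all $n\ge3$, $1\le m<2-\frac2n$ and $0<\kappa<\frac{m(n+\alpha)}{2(n-1)}$, we construct solutions which concentrate nearly their entire mass into a Dirac measure at the blow-up time. For $m=1$ and $\alpha=0$ these admit no radial weak continuation; in three dimensions this covers every $\kappa<\frac34$.

In both non-existence results, approximate solutions converge to a solution of the system with an additional, nontrivial point sink at the origin.
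\end{abstract}

\section{Introduction}

What becomes of a solution to a Keller--Segel system with logistic source after it has blown up? Is superlinear degradation at least strong enough to keep the equations valid in the sense of distributions?

We study these questions in $\Omega=B_R(0)\subset\R^n$, $n\ge3$, for the systems
\begin{equation}\tag{JL}\label{JL}
\begin{cases}
u_t=\nabla\cdot((u+1)^{m-1}\nabla u-u\nabla v)+\lambda u-\mu|x|^\alpha u^{1+\kappa},\\
0=\Delta v-\overline u(t)+u,\qquad \overline u(t):=\frac1{|\Omega|}\io u(\cdot,t),\quad \io v(\cdot,t)=0,
\end{cases}
\end{equation}
and
\begin{equation}\tag{PE}\label{PE}
\begin{cases}
u_t=\nabla\cdot((u+1)^{m-1}\nabla u-u\nabla v)+\lambda u-\mu|x|^\alpha u^{1+\kappa},\\
0=\Delta v-v+u.
\end{cases}
\end{equation}
Both are supplemented by $\partial_\nu u=\partial_\nu v=0$ on $\partial\Omega$ and $u(\cdot,0)=u_0$. Throughout, $\lambda,\alpha\ge0$, $\mu,\kappa>0$, $m\ge1$, and
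\begin{equation}\label{data}
u_0 \text{ is H\"older continuous in }\Ombar\text{, nonnegative and radially symmetric.}
\end{equation}
In the next two paragraphs $m=1$ and $\alpha=0$ unless stated otherwise.

On the one hand, classical solutions can blow up. Winkler proved this for \eqref{JL} if $n\ge5$ and $\kappa<\frac n{2(n-1)}$ \cite{W11}, and for \eqref{PE} if $n\ge3$ and $\kappa$ is small \cite{W18}. Nonlinear diffusion was included in \cite{LMZ} and by Black, Fuest and Lankeit \cite{BFL}, who also allowed $\alpha>0$ and whose work is our starting point; see also \cite{Tan}. Fuest \cite{F21} reached all $\kappa<\min\{1,\frac{n-2}2\}$ in \eqref{JL}, as well as $\kappa=1$ for $n\ge5$ and $\mu<\frac{n-4}n$. Liu, Wang and Zhou \cite{LWZ} treated $\kappa=1$ and $\mu<\frac13$ for the corresponding Cauchy problem in $\R^3$.

On the other hand, for $\kappa=1$ and any $\mu>0$, global weak solutions exist, both in \eqref{PE} \cite{TW} and in its fully parabolic counterpart \cite{L15}. For $\kappa<1$ the available global solutions are generalized ones. They were constructed for \eqref{PE} with $\kappa>1-\frac1n$ in \cite{W08}, and for the fully parabolic system under successively weaker assumptions in \cite{V,W20,YF,W23}, the last of which admits every $\kappa>0$. These solution concepts replace the first equation by inequalities. In \cite[Definition 2.1]{YF}, for instance, the mass identity
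\begin{equation}\label{massid}
\io u(\cdot,t)=\io u_0+\int_0^t\!\!\io(\lambda u-\mu u^{1+\kappa})
\end{equation}
is required only with ``$\le$''. Such results exclude persistent Dirac masses. They leave open whether a Dirac mass can form at all, and whether the inequalities reflect an actual loss of mass or only a lack of estimates.

Without degradation, Dirac masses do form when $n\ge3$. They can arise at the blow-up time from a collapsing shell \cite{HMV,BCKSV,CGMN}, or gradually afterwards \cite{Fl}. We know of no such result with superlinear degradation.

\paragraph{Main results.}
We show that in \eqref{JL} and \eqref{PE} the loss of mass does occur. Our notion of weak solution asks only that all terms be defined.

\begin{definition}\label{def}
Let $m=1$, $\alpha=0$ and $T\in(0,\infty]$. A \emph{test function} is a function $\varphi\in C^2_c(\Ombar\times[0,T))$ with $\partial_\nu\varphi=0$. It is \emph{flat} if it is independent of $x$ near $x=0$.

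Given $0\le u\in L^{1+\kappa}_\loc(\Ombar\times[0,T))$, let $v(\cdot,t)$ solve the elliptic Neumann problem with datum $u(\cdot,t)\in L^1(\Omega)$. We call $u$ a \emph{weak solution} on $[0,T)$ if $u\nabla v\in L^1_\loc(\Ombar\times[0,T))$ and every test function satisfies
\begin{equation}\label{weak}
-\int_0^T\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)=\int_0^T\!\!\io\big(u\Delta\varphi+u\nabla v\cdot\nabla\varphi+(\lambda u-\mu u^{1+\kappa})\varphi\big).
\end{equation}
\end{definition}

\begin{theorem}\label{th1}
Let $m=1$ and $\alpha=0$. If $n\ge4$, then \eqref{JL} has a global radial weak solution for every $u_0$ as in \eqref{data} if and only if $\kappa\ge1$. More precisely, the following holds for all $n\ge3$.
\begin{enumerate}
\item If $\kappa\ge1$, then \eqref{JL} and \eqref{PE} have a global radial weak solution for every such $u_0$.
\item Let $\kappa<\min\{1,\frac{n-2}2\}$ and $M_0>0$. There is $C_*>0$ such that if $u_0$ satisfies \eqref{data}, is radially nonincreasing and fulfills
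\begin{equation}\label{conc}
\io u_0\le M_0\qquad\text{and}\qquad\int_{B_{r_0}}u_0\ge C_*r_0^{n-2}\quad\text{for some }r_0\in(0,\tfrac R2],
\end{equation}
then \eqref{JL} has no radial weak solution on $[0,r_0^2)$.
\end{enumerate}
\end{theorem}

The second result rests on a different mechanism. It applies to both systems and to nonlinear diffusion, and it gives a wider range in three dimensions.

\begin{theorem}\label{th2}
Let $n\ge3$, $0<M_1<M_0$,
\begin{equation}\label{range}
1\le m<2-\frac2n\qquad\text{and}\qquad 0<\kappa<\frac{m(n+\alpha)}{2(n-1)}.
\end{equation}
For each of \eqref{JL} and \eqref{PE} there is a radial $0\le u_0\in C^\infty(\Ombar)$ with $\io u_0=M_0$ whose classical solution blows up at a finite time $\tmax$ and satisfies
\[
u(\cdot,t)\overset{*}{\rightharpoonup}M_*\delta_0+u_*\quad\text{as }t\nearrow\tmax,\qquad\text{where }M_*\ge M_1\text{ and }u_*\in L^1(\Omega).
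\]
If $m=1$ and $\alpha=0$, then for no $T>\tmax$ is there a radial weak solution on $[0,T)$ with this datum.
\end{theorem}

The third result identifies what takes the place of the missing weak solution.

\begin{theorem}\label{th3}
Let $m=1$, $\alpha=0$, assume \eqref{data}, and let $u_\eps$ solve \eqref{JL} or \eqref{PE} with $-\eps u^3$ added to the right-hand side of the first equation. Along a sequence $\eps\searrow0$, $u_\eps$ converges locally uniformly in $(\Ombar\setminus\{0\})\times[0,\infty)$ to some $u\in L^{1+\kappa}_\loc(\Ombar\times[0,\infty))$. There is a Radon measure $J\ge0$ on $[0,\infty)$ such that
\[
u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda u-\mu u^{1+\kappa}-\delta_0\otimes J,
\]
in the sense that \eqref{weak}, with $-\int\varphi(0,t)\,\mathrm dJ(t)$ added on the right, holds for all flat test functions. In the situations of Theorem~\ref{th1}\,(ii) and Theorem~\ref{th2} we have $J\ne0$.
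\end{theorem}

\begin{remark}
\begin{enumerate}
\item We prove non-existence in a larger class. For the data in question, every radial function of locally bounded mass in $L^{1+\kappa}_\loc$ that solves the problem away from the origin violates \eqref{massid}. No monotonicity, entropy inequality or approximability of the solution is assumed.
\item For $\alpha=0$, the bound on $\kappa$ in \eqref{range} is the one under which blow-up in \eqref{JL} was found in \cite{W11,LMZ} for $n\ge5$ and $m<2-\frac4n$. It tends to $1$ as $m\nearrow2-\frac2n$. For \eqref{PE} it exceeds the bound in \cite[Theorem~1.2]{BFL} for all $n$, $m$ and $\alpha$.
\item On the way we prove $u\le C|x|^{-2(n-1)/m}$ for all radial classical solutions on bounded time intervals. The estimate from \cite{F20} used in \cite{BFL} requires an exponent larger than $\frac{n(n-1)}{(m-1)n+1}$. The new exponent is optimal under \eqref{range}; see Remark~\ref{rates}.
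\item Several questions remain open. We do not exclude weak solutions that break radial symmetry. We do not decide the range $\kappa\in[\frac34,1)$ for \eqref{JL} with $n=3$, nor the range $\kappa\in[\frac n{2(n-1)},1)$ for \eqref{PE}. The fully parabolic system is not treated.
\end{enumerate}
\end{remark}

Table~\ref{tab} compares the ranges for linear diffusion.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccc}\toprule
Phenomenon & Reference & $n=3$ & $n=4$ & $n\ge5$\\\midrule
blow-up in \eqref{PE} & \cite{W18,BFL} & $\frac16$ & $\frac16$ & $\frac1{2(n-1)}$\\
blow-up in \eqref{JL} & \cite{F21} & $\frac12$ & $1$ & $1$\\
Dirac collapse in \eqref{JL} and \eqref{PE} & Theorem~\ref{th2} & $\frac34$ & $\frac23$ & $\frac n{2(n-1)}$\\
no global radial weak solution of \eqref{PE} & Theorem~\ref{th2} & $\frac34$ & $\frac23$ & $\frac n{2(n-1)}$\\
no global radial weak solution of \eqref{JL} & Theorems~\ref{th1}, \ref{th2} & $\frac34$ & $1$ (sharp) & $1$ (sharp)\\\bottomrule
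\end{tabular}
\caption{For $m=1$ and $\alpha=0$, each phenomenon occurs for all $\kappa>0$ below the listed value.}\label{tab}
\end{table}

\paragraph{Main ideas.}
As in \cite{JL}, we work with the mass $w(s,t)$ in the centered ball of volume $s$, so that $w_s=u$. Heuristically, a steady inflow $ww_s\equiv\text{const}$ has density of order $|x|^{-n/2}$. Diffusion cannot stop it if $n\ge4$ and the flux is large, and the degradation term cannot absorb it if $\kappa<1$.

To turn this into a proof, we use the moment method of \cite{W18} together with Fuest's inequality $w_s\le w/s$ \cite{F21}, which holds for nonincreasing profiles. The difficulty is that a weak solution might lose its monotonicity at the singularity and then dispose of the inflow in thin, dense shells. We exclude this by passing to a bounded function of $u$ for which the origin is removable. We then compare its values at two radii, using the classical device of doubling the variables (cf.\ \cite{K}).

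Theorem~\ref{th2} builds on the picture from \cite{HMV,BCKSV,CGMN} of a collapsing shell as a viscous Burgers shock for $w$. Instead of linearizing around the shock, we apply the maximum principle to Bernstein-type functions
\[
|\partial B_{|x|}|^2\,\frac{(u+1)^m-1}m+\beta(w-\xi)^2 .
\]
For $\beta=\frac12$ and suitable $\xi$, this expression is constant across the shock to leading order. With $\beta=1$ it yields an upper bound for $u$, which controls the degradation in the spirit of \cite{BFL}. With $\beta=\frac14$ it yields a lower bound, which keeps the shell together.

\section{Preliminaries}

We regard radial functions as functions of $r=|x|$ or of $s=|B_r|\in[0,S]$, where $S:=|\Omega|$. With
\[
q:=2-\tfrac2n\qquad\text{and}\qquad a(s):=|\partial B_r|^2=c_ns^q,
\]
we have $\Delta\varphi=(a\varphi_s)_s$ and $\nabla\varphi\cdot\nabla\psi=a\varphi_s\psi_s$. We write $f:=\lambda u-\mu|x|^\alpha u^{1+\kappa}$, $D:=(u+1)^{m-1}$ and $\Phi:=\frac1m((u+1)^m-1)$, so that $\Phi\le uD$ and $u^m\le m\Phi$. Further,
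\[
w:=\int_0^su,\qquad F:=\int_0^sf,\qquad M(t):=w(S,t),\qquad
z:=\begin{cases}\overline u s&\text{for \eqref{JL}},\\ \int_0^sv&\text{for \eqref{PE}}.\end{cases}
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

By \cite[Lemma~2.1]{BFL}, under \eqref{data} each system has a unique maximal classical solution, with $0\le u\in C^0(\Ombar\times[0,\tmax))\cap C^{2,1}(\Ombar\times(0,\tmax))$. It is radial, and it is unbounded if $\tmax<\infty$. Integrating the equations over $B_r$ gives $av_s=z-w$ and
\begin{equation}\label{weq}
w_t=a\Phi_s+(w-z)u+F.
\end{equation}
In particular, $M(t)\le\e^{\lambda t}M(0)$.

\begin{lemma}\label{ell}
Let $0\le u\in L^1(\Omega)$ be radial with $\io u\le\overline M$, and let $v$ solve either elliptic problem. Then, with $C=C(n,R)$,
\[
0\le z\le\overline M,\qquad|\nabla v|\le\overline Ma^{-1/2},\qquad 0\le z_s\le C\overline Ms^{\frac2n-1}.
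\]
If $w\le Ks$ on $[0,S]$, then $|\nabla v|\le CK$.
\end{lemma}
\begin{proof}
For \eqref{JL} all claims are immediate from $av_s=z-w$. For \eqref{PE} we have $v\ge0$ and $\io v=\io u$, which gives the first two. Pick $s'\in(\frac S2,S)$ with $v(s')\le\frac2S\io u$. Integrating $|v_s|\le\overline M/a$ from $s'$ gives the third. If $w\le Ks$, then $-v_s\le Ks/a$, so $v\le CK$ on $(0,\frac S2)$. Hence $z\le CKs$ on $[0,S]$, and $|\nabla v|=|w-z|a^{-1/2}\le CK$.
\end{proof}

\begin{lemma}\label{ext}
If $\tmax<\infty$, then $w/s$ is unbounded in $(0,S]\times(0,\tmax)$.
\end{lemma}
\begin{proof}
Otherwise $\nabla v$ is bounded. Since $D\ge1$, testing with $u^{p-1}$ gives
$\frac{\mathrm d}{\mathrm dt}\io u^p+\io|\nabla u^{p/2}|^2\le Cp^2\io u^p$ for $p\ge2$. The Moser--Alikakos iteration \cite{A} then turns the mass bound into an $L^\infty$ bound.
\end{proof}

\section{Radial solutions without a sink}\label{sec3}

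In this section $m=1$ and $\alpha=0$, and we treat both systems. We call a radial function
\[
0\le u\in L^\infty_\loc([0,T);L^1(\Omega))\cap L^{1+\kappa}_\loc(\Ombar\times[0,T))
\]
a \emph{sink-free solution} on $[0,T)$ if \eqref{weak} holds for all flat test functions. This amounts to solving the problem away from the origin and satisfying \eqref{massid} for a.e.\ $t$. Every radial weak solution is sink-free, since testing with $\varphi=\varphi(t)$ gives \eqref{massid} and hence the mass bound.

We fix a sink-free solution $u$ and let $M(t)$ denote the right-hand side of \eqref{massid}.

\begin{lemma}\label{cont}
After modification on a null set, $u$ is continuous in $(\Ombar\setminus\{0\})\times[0,T)$ and $u(\cdot,0)=u_0$.
\end{lemma}
\begin{proof}
We work on a compact time interval. Set $U:=r^{n-1}u$ and $B:=\frac{n-1}r+v_r$. By Lemma~\ref{ell}, $B$ is bounded away from $r=0$. Let $\zeta\ge0$ be smooth, with $\zeta=0$ near $0$ and $\zeta=1$ near $R$. Denote by $G_t$ the Neumann heat semigroup on $(0,R)$. Testing with $\zeta$ times solutions of the backward heat equation yields
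\begin{equation}\label{duh}
\zeta U(t)=G_t(\zeta U(0))+\int_0^tG_{t-\tau}\big(-\partial_r((2\zeta'+B\zeta)U)+(\zeta''+B\zeta')U+\zeta r^{n-1}f\big)\,\mathrm d\tau,
\end{equation}
where $G_t\partial_r$ is defined by duality. The operators $G_t$ and $G_t\partial_r$ have norm at most $Ct^{-3/4}$, both from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Since $G_t$ preserves positivity, we may estimate $r^{n-1}f\le\lambda U$ in \eqref{duh}. This gives $\zeta U\in L^\infty_tL^2_r$ for every such $\zeta$, and a second application gives $\zeta U\in L^\infty$. Now $\zeta f$ is bounded as well, and continuity follows from \eqref{duh}.
\end{proof}

For $s\in(0,S]$ and \emph{every} $t\in[0,T)$ we now put $w(s,t):=M(t)-\int_s^Su(\cdot,t)$. This function is continuous and nondecreasing in $s$. It equals $\int_0^su$ for a.e.\ $t$, so it is nonnegative.

Let $\chi\in C^1([0,S])$ with $\chi(S)=0$, and set $\Psi(s):=\int_s^S\chi$ and $Y(t):=\int_0^S\chi w\ds$. Then
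\begin{equation}\label{test}
Y(t_2)-Y(t_1)=\int_{t_1}^{t_2}\!\!\int_0^S\big(-(a\chi)'u+\chi(w-z)u+\Psi f\big)\ds\,\mathrm dt
\qquad\text{for }0\le t_1<t_2<T.
\end{equation}
Indeed, if $\chi$ vanishes near $0$, this is \eqref{weak} for the spatial test function $\Psi$. In general we multiply $\chi$ by a cutoff at scale $\eps$. As $a/s$ is bounded, the corresponding functions $(a\chi)'$ stay bounded, and dominated convergence applies.

\begin{lemma}\label{atom}
We have $w(0+,t)=0$ for every $t\in[0,T)$.
\end{lemma}
\begin{proof}
Suppose $\omega:=w(0+,t_0)>0$. Choose $t_1\in(t_0,T)$ with $\mu\int_{t_0}^{t_1}\io u^{1+\kappa}<\frac\omega2$. In \eqref{test} take $\chi=\frac3{s_0}(1-\frac s{s_0})_+^2$ with $s_0\in(0,S)$. Then $\int\chi=1$ and $-\chi'\ge\frac2{s_0}\chi$, so for a.e.\ $t$ Jensen's inequality gives
\[
\int\chi wu\ds=\frac12\int(-\chi')w^2\ds\ge\frac{Y^2}{s_0}.
\]
Moreover, $|(a\chi)'|+\chi z\le C(s_0^{-2/n}+s_0^{2/n-1})$ by Lemma~\ref{ell}, and this is $o(s_0^{-1})$ because $n\ge3$. For small $s_0$ we obtain
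\[
Y(t)>\frac\omega2+\frac1{s_0}\int_{t_0}^t\Big(Y^2-\frac{\omega^2}8\Big)\qquad\text{for }t\in[t_0,t_1].
\]
By continuity, $Y>\frac\omega2$ on $[t_0,t_1]$, and thus $Y(t_1)\ge\frac{\omega^2(t_1-t_0)}{8s_0}$. As $s_0\searrow0$ this contradicts $Y(t_1)\le M(t_1)$.
\end{proof}

\begin{lemma}\label{reg}
We have $w\in C^0([0,S]\times[0,T))$ and $u\in C^0([0,T);L^1(\Omega))$. Moreover, $u\in C^{2,1}((\Ombar\setminus\{0\})\times(0,T))$, and there $u$ satisfies the first equation and the boundary condition classically. For each $s>0$, $w(s,\cdot)$ is absolutely continuous and satisfies \eqref{weq} for a.e.\ $t$.
\end{lemma}
\begin{proof}
The first two claims follow from Lemmata~\ref{cont} and~\ref{atom} and Dini's theorem. Hence $v_r$ and $z_s$ are continuous for $r>0$. In this region $u$ is a locally bounded solution of
\begin{equation}\label{nondiv}
u_t=u_{rr}+\Big(\frac{n-1}r-v_r\Big)u_r+(u-z_s)u+f,\qquad u_r(R,t)=0.
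\end{equation}
Parabolic $L^p$ theory \cite{LSU}, applied first to the divergence form and then to \eqref{nondiv}, gives $u\in W^{2,1}_{p,\loc}$ for all $p<\infty$. Now $v_r$ and $(u-z_s)u+f$ have locally bounded $r$-derivatives, so the same theory applies to the Dirichlet problem for $u_r$. Thus $u_{rr}$ is continuous, and by \eqref{nondiv} so is $u_t$. Integrating the equation over $(s,S)$ and using $M'=\io f$ gives \eqref{weq}.
\end{proof}

\begin{lemma}\label{uniq}
The function $u$ coincides with the classical solution on $[0,\min\{T,\tmax\})$.
\end{lemma}
\begin{proof}
By continuity in $L^1$, it suffices to show that agreement at a time $t_0$ persists for a short while. Let $K'=K^2+\lambda K$ with $K(t_0)=\|u(\cdot,t_0)\|_{L^\infty}+1$. Restrict to a short interval $[t_0,t_1]$ on which $K+\lambda<\Lambda$ for some constant $\Lambda$.

Suppose that for some $\eps>0$ the function $w-Ks-\eps\e^{\Lambda t}$ reaches $0$ for the first time at $(s,t)$. Then $t>t_0$ and $s>0$. Also $s<S$, since $M(t)\le\e^{\lambda(t-t_0)}M(t_0)\le K(t)S$. Hence $w_s=K$ and $w_{ss}\le0$ at this point. By \eqref{weq}, $w_t\le aw_{ss}+ww_s+\lambda w$ for a.e.\ time, and the right-hand side is continuous. Taking backward difference quotients we find
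\[
K's+\Lambda\eps\e^{\Lambda t}\le(K+\lambda)(Ks+\eps\e^{\Lambda t}),
\]
which is false. Therefore $w\le Ks$, and $\nabla v$ is bounded on $[t_0,t_1]$ by Lemma~\ref{ell}.

On this interval \eqref{weak} then holds for all test functions. For radial $\varphi$, cut off $\varphi_r$ at scale $\eps$, which keeps $\Delta\varphi$ bounded. For general $\varphi$, average over rotations. So $u$ satisfies Duhamel's formula for the Neumann heat semigroup in $\Omega$. Finitely many steps of the bootstrap from Lemma~\ref{cont} show that $u$ is bounded. Bounded solutions of Duhamel's formula are unique by the usual contraction estimate.
\end{proof}

\section{First conclusion: Proof of Theorem~\ref{th1}}

We keep $m=1$ and $\alpha=0$. The key step is that monotonicity survives whatever happens at the origin.

\begin{lemma}\label{mono}
Let $\kappa<1$, and let $u$ be a sink-free solution of \eqref{JL} on $[0,T)$ with radially nonincreasing $u_0$. Then $u(\cdot,t)$ is radially nonincreasing for all $t\in[0,T)$. In particular, $su\le w$.
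\end{lemma}
\begin{proof}
Choose $A>0$ so large that $H(u):=1+Au+u^2-\mu u^{1+\kappa}$ satisfies $H'\ge0$ on $[0,\infty)$. Since $H$ grows quadratically, the function
\[
h:=\int_u^\infty\frac{\mathrm d\xi}{H(\xi)}
\]
is \emph{bounded}. Put $b:=-v_r$ and $k(t):=A-\lambda+\overline u(t)$. Then $b=(w-z)a^{-1/2}\ge-\overline ur/n$, and \eqref{nondiv} becomes
\begin{equation}\label{heq}
h_t=h_{rr}+\Big(\frac{n-1}r+b\Big)h_r-H'(u)h_r^2-1+g(h,t),\qquad g:=\frac{1+k(t)u}{H(u)}.
\end{equation}
Fix $T'<T$. The derivative $\partial_hg=-k+(1+ku)H'/H$ is bounded in modulus by some $\Lambda$ for $t\le T'$. Let $N>\sup_{[0,T']}\overline u/n$ and $\eps>0$. For $0<r_1\le r_2\le R$ and $0\le t\le T'$ consider
\[
\Gamma(r_1,r_2,t):=\e^{-\Lambda t}\big(h(r_1,t)-h(r_2,t)\big)-\eps\ln\frac R{r_1}-\eps Nt.
\]
Suppose $\sup\Gamma>0$. As $h$ is bounded, the supremum is attained. At the maximum point we have $h(r_1,t)>h(r_2,t)$, and hence $r_1<r_2$ and $t>0$.

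At $r_2$ we have $h_r=0$ and $h_{rr}\ge0$. This holds for $r_2=R$ too, by the boundary condition. Thus \eqref{heq} gives
\[
h_t(r_2,t)\ge-1+g(h(r_2,t),t).
\]
At $r_1$ we have $h_r=-\eps\e^{\Lambda t}/r_1$ and $h_{rr}\le\eps\e^{\Lambda t}/r_1^2$. Using $H'\ge0$ and $n\ge2$, we get
\[
h_t(r_1,t)\le\eps\e^{\Lambda t}\Big(\frac{2-n}{r_1^2}-\frac b{r_1}\Big)-1+g(h(r_1,t),t)\le\eps\e^{\Lambda t}\frac{\overline u}n-1+g(h(r_1,t),t).
\]
The Lipschitz bound on $g$ now yields $0\le\Gamma_t\le\eps\overline u/n-\eps N<0$, a contradiction. Letting $\eps\searrow0$ shows that $h$ is nondecreasing in $r$.
\end{proof}

The next step adapts the moment inequality of \cite{F21} to sink-free solutions.

\begin{lemma}\label{nonex}
Under the assumptions of Theorem~\ref{th1}\,(ii), with $C_*$ sufficiently large, \eqref{JL} has no sink-free solution on $[0,r_0^2)$.
\end{lemma}
\begin{proof}
Suppose there is one. Then $\overline u\le M_0\e^{\lambda R^2}/S$. The condition on $\kappa$ allows us to fix
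\[
\frac{2\kappa}{1+\kappa}<\theta<\min\Big\{1,\,2-\frac4n\Big\}.
\]
Let $s_0:=2|B_{r_0}|<S$ and
\[
\chi(s):=\frac{c_0}{s_0}\Big(\frac s{s_0}\Big)^{-\theta}\Big(1-\frac s{s_0}\Big)_+^2,
\]
where $c_0=c_0(\theta)$ is such that $\int\chi=1$. Define $\Psi$ and $Y$ as before. Constants below do not depend on $u_0$, $r_0$ or $C_*$.

By Lemma~\ref{mono}, $zu\le\overline uw$. Distinguishing between $w\ge4a'$ and $w<4a'$, we also get
\[
a'u\le\tfrac14wu+\frac{4(a')^2}s.
\]
We apply \eqref{test} to the nonincreasing functions $\chi_j\nearrow\chi$ obtained by replacing $(s/s_0)^{-\theta}$ with $(s/s_0+1/j)^{-\theta}$. Since $-(a\chi_j)'\ge-a'\chi_j$, monotone convergence gives
\begin{equation}\label{odi1}
Y(t)\ge Y(0)+\int_0^t\Big(\frac34\int\chi wu\ds-4\int\frac{\chi(a')^2}s\ds-\overline uY-\mu\int\Psi u^{1+\kappa}\ds\Big).
\end{equation}
The second integral in the bracket equals $Cs_0^{1-4/n}$, because $\theta<2-\frac4n$.

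For the last one, note that $\Psi\le C(1-s/s_0)_+^2$ and $\Psi\le1$. At each $s\in(0,s_0)$, either $\mu\Psi u^{1+\kappa}\le\frac14\chi su^2\le\frac14\chi wu$, or
\[
u^{1-\kappa}<\frac{4\mu\Psi}{\chi s}\le C\Big(\frac{s_0}s\Big)^{1-\theta}.
\]
As $(1-\theta)\frac{1+\kappa}{1-\kappa}<1$, it follows that
\[
\mu\int\Psi u^{1+\kappa}\ds\le\frac14\int\chi wu\ds+Cs_0.
\]
Finally, $w(0,t)=0$, Tonelli's theorem, $-\chi'\ge\frac\theta{s_0}\chi$ and Jensen's inequality give
\[
\int\chi wu\ds=\frac12\int(-\chi')w^2\ds\ge\frac\theta{2s_0}Y^2.
\]
With $\overline uY\le\frac\theta{8s_0}Y^2+Cs_0$ and $s_0\le Cs_0^{1-4/n}$, \eqref{odi1} turns into
\[
Y(t)\ge Y(0)+\int_0^t\Big(\frac\theta{8s_0}Y^2-Cs_0^{1-\frac4n}\Big).
\]
By \eqref{conc}, $Y(0)\ge c\,w(\frac{s_0}2,0)\ge cC_*s_0^{1-2/n}$. If $C_*$ is large, a continuity argument therefore shows $Y\ge Y(0)$ and
\[
Y(t)\ge Y(0)+\frac\theta{16s_0}\int_0^tY^2.
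\]
So $Y$ becomes unbounded no later than at time $\frac{16s_0}{\theta Y(0)}\le Cr_0^2/C_*$, which is less than $r_0^2$ for large $C_*$. This contradicts $Y\le M(t)$.
\end{proof}

For the existence part we use the approximations from Theorem~\ref{th3}. They exist locally and are radial, just as for $\eps=0$. They are global, because $u_{\eps t}\le u_\eps^2+\lambda u_\eps-\eps u_\eps^3$ at a spatial maximum. Integration gives
\begin{equation}\label{epsmass}
\io u_\eps(\cdot,t)+\int_0^t\!\!\io(\mu u_\eps^{1+\kappa}+\eps u_\eps^3)\le\e^{\lambda t}\io u_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Part (ii) is contained in Lemma~\ref{nonex}. Smooth data of any positive mass satisfy \eqref{conc} once they are sufficiently concentrated, and $\min\{1,\frac{n-2}2\}=1$ for $n\ge4$. So only (i) remains. Its proof is essentially that of \cite{TW}.

We may assume $u_0\not\equiv0$. Choose $p\in(1,2)$ with $\frac{p-1}p<\frac\mu2$. Since $-\Delta v_\eps\le u_\eps$ in both systems,
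\[
\frac1p\frac{\mathrm d}{\mathrm dt}\io u_\eps^p+(p-1)\io u_\eps^{p-2}|\nabla u_\eps|^2+\mu\io u_\eps^{p+\kappa}+\eps\io u_\eps^{p+2}\le\frac{p-1}p\io u_\eps^{p+1}+\lambda\io u_\eps^p.
\]
As $\kappa\ge1$, we have $u_\eps^{p+1}\le u_\eps^{p+\kappa}+1$. Hence on each $Q=\Omega\times(0,T)$ the integrals of $u_\eps^{p+\kappa}$, $\eps u_\eps^{p+2}$ and $u_\eps^{p-2}|\nabla u_\eps|^2$ are bounded uniformly in $\eps$.

It follows that $\nabla u_\eps$ is bounded in $L^1(Q)$, that $\nabla v_\eps$ is bounded in $L^2(Q)$, and that $u_{\eps t}$ is bounded in $L^1(0,T;H^{-l}(\Omega))$ for large $l$. By the Aubin--Lions lemma \cite{Si}, a subsequence converges in $L^1(Q)$ for every $T$, and thus in $L^{1+\kappa}(Q)\subset L^2(Q)$. Then $\nabla v_\eps$ converges in $L^2(Q)$. By H\"older's inequality and $p+2>3$, also $\eps u_\eps^3\to0$ in $L^1(Q)$. So the limit satisfies \eqref{weak}.
\end{proof}

\section{Pointwise estimates for $u$: Proof of Theorem~\ref{th2}}

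We return to general $m$ and $\alpha$, and let $u$ be the classical solution of either system. Both pointwise estimates come from one identity.

\begin{lemma}\label{ident}
Let $\beta>0$ and $\xi\in C^1((0,\tmax))$, and set $P:=a\Phi+\beta(w-\xi)^2$ and $\eta:=2\beta(w-\xi)$. At every point of $(0,S)\times(0,\tmax)$ where $P_s=0$,
\begin{equation}\label{P}
P_t-aDP_{ss}=aDu\big((1-2\beta)u-z_s\big)+aDf+\frac{qa}s\Big(\eta Du-(w-z)\Phi+\frac{aD\Phi}s\Big)+\eta(F-\xi').
\end{equation}
\end{lemma}
\begin{proof}
Since $P_s=a'\Phi+a\Phi_s+\eta u$, \eqref{weq} reads $w_t=P_s-a'\Phi+(w-z-\eta)u+F$. Differentiating in $s$ gives
\[
u_t=P_{ss}-a''\Phi-a'\Phi_s+\big((1-2\beta)u-z_s\big)u+(w-z-\eta)u_s+f.
\]
Insert both formulas into $P_t=aDu_t+\eta(w_t-\xi')$. Where $P_s=0$, we have $a\Phi_s=aDu_s=-a'\Phi-\eta u$, and therefore
\begin{align*}
P_t-aDP_{ss}={}&aDu\big((1-2\beta)u-z_s\big)+aDf+\big((a')^2-aa''\big)D\Phi\\
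&+a'\eta Du-a'(w-z)\Phi+\eta(F-\xi').
\end{align*}
It remains to use $a'=qa/s$ and $(a')^2-aa''=qa^2/s^2$.
\end{proof}

\begin{lemma}\label{upper}
Let $1\le m\le q$ and $L,\overline M>0$. There is $C=C(n,R,m,\lambda,L,\overline M)$ with the following property. If $a\Phi\le L$ at $t=0$ and $M\le\overline M$ on $[0,T)$ for some $T\le\tmax$, then
\[
a\Phi\le C\qquad\text{and}\qquad u\le Cs^{-q/m}\qquad\text{in }(0,S]\times[0,T).
\]
The same holds, with the same constant, for any other source term satisfying $f\le\lambda u$.
\end{lemma}
\begin{proof}
Let $A\ge\max\{1,\overline M\}$ with $A^2>L$. Take $\beta=1$ and $\xi=A+M(t)$. Then $A\le\xi-w\le2A$, so $-4A\le\eta\le-2A$ and $P(\cdot,0)<5A^2$.

Suppose $P$ reaches the value $5A^2$ for the first time at $(s,t)$. There $A^2\le a\Phi\le4A^2$, so $s>0$ and $(u+1)^m\le CA^2/a$. Since $m\le q$, this implies
\[
\frac{aD}s\le CA^{2-\frac2m}\frac{a^{1/m}}s\le CA^{2-\frac2m}.
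\]
We also have $m<2$ and $\Phi\ge A^2/a(S)$. So if $A$ is large, in dependence on the listed quantities only, then
\[
\frac{aD}s\le\frac A2\qquad\text{and}\qquad u>5\lambda\qquad\text{at }(s,t).
\]
If $s=S$, the boundary condition gives $P_s=a'\Phi+\eta u\le(qaD/s-2A)u<0$. This is impossible at a maximum.

If $s<S$, we use \eqref{P}. Its third term is nonpositive, because
\[
\eta Du-(w-z)\Phi+\frac{aD\Phi}s\le\Big(-2A+\overline M+\frac A2\Big)Du\le0.
\]
Its last term equals $|\eta|\int_s^Sf\le4\lambda A^2$. With $aDu\ge a\Phi\ge A^2$ we arrive at
\[
0\le P_t-aDP_{ss}\le aDu(\lambda-u)+4\lambda A^2\le A^2(5\lambda-u)<0,
\]
again a contradiction. Hence $a\Phi<5A^2$, and $u^m\le m\Phi$ gives the second bound.
\end{proof}

From now on assume \eqref{range}. This means that $m<q$ and
\[
\gamma:=\max\Big\{\frac{\kappa q}m-\frac\alpha n,\ m+1-q\Big\}\in(0,1).
\]
We measure the position of the shell by
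\[
\rho(t):=\frac1{M_0}\int_0^S\Big(\frac{M_0}2-w(s,t)\Big)_+\ds>0.
\]

\begin{lemma}\label{shell}
Let $0<\delta\le\frac{M_0}{100}$ and $L>0$. For all sufficiently small $\sigma_0>0$ the following holds. Suppose that $u_0$ satisfies \eqref{data} and, with $w_0:=w(\cdot,0)$,
\begin{gather}
w_0(S)=M_0,\qquad w_0(\sigma_0)=\frac{M_0}2,\qquad u_0\le\frac{M_0}{10\sigma_0}\ \text{ on }\Big[0,\frac{\sigma_0}2\Big],\label{D1}\\
a\Phi(u_0)\le L\ \text{ on }[0,S],\qquad a\Phi(u_0)\ge\frac{M_0^2}{16}\ \text{ wherever }\delta\le w_0\le M_0-\delta.\label{D2}
\end{gather}
Then $\tmax<\infty$ and $\int_0^{\tmax}\io|f|<\infty$, and for $t\in(0,\tmax)$
\[
c(\tmax-t)\le\rho(t)\le C(\tmax-t),\qquad w(\rho(t),t)\le3\delta,\qquad w(3\rho(t),t)\ge M_0-3\delta.
\]
\end{lemma}
\begin{proof}
All constants are independent of $\sigma_0$ and $u_0$, and we decrease $\sigma_0$ finitely many times. Set
\[
P:=a\Phi+\tfrac14\big(w-\tfrac{M_0}2\big)^2,\qquad p_j:=\tfrac14\big(\tfrac{M_0}2-j\delta\big)^2,\qquad K(t):=\sup_{0<s\le S}\frac{w(s,t)}s.
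\]
By \eqref{D1} and \eqref{D2}, we have $\rho(0)\le\frac{\sigma_0}2$, $K(0)\le\frac{2M_0}{\sigma_0}$ and $P(\cdot,0)\ge p_1$. By continuity there is a maximal interval $[0,T_1)\subset[0,\tmax)$, with $T_1>0$, on which
\begin{equation}\label{boot}
|M-M_0|<\delta,\qquad\rho<\sigma_0,\qquad K\rho<3M_0,\qquad\min_sP>p_2.
\end{equation}
We improve these four inequalities on $(0,T_1)$.

\emph{Step 1: The shell is thin.}
Wherever $3\delta\le w\le M_0-3\delta$, we have $a\Phi\ge p_2-p_3>0$. So there are unique $s_1<\sigma<s_2$ at which $w(\cdot,t)$ takes the values $3\delta$, $\frac{M_0}2$ and $M_0-3\delta$. The definition of $\rho$ gives $0.47s_1\le\rho\le\frac{s_2}2$. In particular $s_1\le3\sigma_0$ is small, and hence
\begin{equation}\label{lower}
u\ge cs_1^{-q/m}\qquad\text{on }[s_1,\min\{s_2,2s_1\}].
\end{equation}
The mass in this interval is at most $M_0$, so its length is at most $Cs_1^{q/m}\le\frac{s_1}{10}$. Thus $s_2\le1.1s_1$, and we conclude
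\begin{equation}\label{thin}
\rho<s_1<\sigma<s_2<3\rho.
\end{equation}

\emph{Step 2: The source is small.}
Lemma~\ref{upper} with $\overline M=2M_0$ gives $u\le Cs^{-q/m}$, and so $|f|\le Cs^{-\gamma}u$. Integrating by parts on $(0,\rho)$ and using $w\le Ks$, we obtain
\begin{equation}\label{fbound}
\int_0^S|f|\ds\le C\big(\rho^{-\gamma}+K\rho^{1-\gamma}\big)\le C\rho^{-\gamma}.
\end{equation}

\emph{Step 3: The shell moves inwards.}
By \eqref{weq},
\[
M_0\rho'=-\int_0^\sigma w_t\ds=-\frac{M_0^2}8-(a\Phi)(\sigma,t)+\int_0^\sigma(a'\Phi+zu-F)\ds.
\]
Here $a'\Phi\le a'Du\le Cs^{\frac qm-1}u$ and $z\le Cs^{2/n}$. By \eqref{thin} and \eqref{fbound}, the last integral is bounded in modulus by $C(\rho^{\frac qm-1}+\rho^{\frac2n}+\rho^{1-\gamma})$. All three exponents are positive, and $0\le a\Phi\le C$. Therefore
\begin{equation}\label{speed}
-C\le\rho'\le-\frac{M_0}{10}.
\end{equation}
This yields $\rho\le\frac{\sigma_0}2$, $T_1\le\frac{5\sigma_0}{M_0}$ and
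\begin{equation}\label{int}
\int_0^{T_1}\rho^{-\gamma}\le C\sigma_0^{1-\gamma}.
\end{equation}
Together with \eqref{fbound}, this gives $|M-M_0|\le\frac\delta2$.

\emph{Step 4: The interior does not blow up first.}
In the region $0\le s\le\rho(t)$ let $\overline w:=\frac{M_0s}{20\rho(t)}$. By \eqref{speed},
\[
\overline w_t\ge\frac{M_0}{10\rho}\overline w\ge\overline w\,\overline w_s+\lambda\overline w
\]
as soon as $20\lambda\sigma_0\le M_0$. Hence $d:=w-\overline w$ satisfies
\[
d_t\le aDd_{ss}+\overline wd_s+(u+\lambda)d.
\]
We have $d=0$ at $s=0$. At $t=0$, $d\le0$ by \eqref{D1}. At $s=\rho$, $d\le3\delta-\frac{M_0}{20}<0$ by \eqref{thin}. Since $u$ is bounded on compact time intervals, the maximum principle gives $w\le\overline w$. For $s\ge\rho$ we simply use $w\le2M_0$. Thus $K\rho\le2M_0$.

\emph{Step 5: The shell does not spread.}
Suppose that $P(\cdot,t)$ attains its minimum at $s$ and that $P(s,t)<p_1$. Then $\delta<w(s,t)<M_0-\delta$, so $s<S$ and $s\ge\delta/K\ge c\rho$. We apply \eqref{P} with $\beta=\frac14$ and $\xi=\frac{M_0}2$. Using $\Phi\le uD$, $z_s\le C/s$, $f\ge-Cu/s$ and \eqref{fbound}, we find
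\[
P_t\ge aDu\Big(\frac u2-\frac Cs\Big)-C\rho^{-\gamma}.
\]
The first term can be negative only if $u<2C/s$. In that case it is at least $-Cs^{q-m-1}\ge-C\rho^{-\gamma}$. So $P_t\ge-C_1\rho^{-\gamma}$ at such a point, for some constant $C_1$.

Consequently, for any $t_1<T_1$, the function $P+(C_1+1)\int_0^t\rho^{-\gamma}$ cannot have a minimum below $p_1$ on $[0,S]\times[0,t_1]$. By \eqref{int},
\[
P\ge p_1-C\sigma_0^{1-\gamma}\ge\frac{p_1+p_2}2.
\]

\emph{Conclusion.}
All inequalities in \eqref{boot} have been improved, so $T_1=\tmax$, and this time is finite. The function $\rho$ decreases. If its limit were positive, $K$ would be bounded, contrary to Lemma~\ref{ext}. Hence $\rho\to0$, and the claims follow from \eqref{thin}--\eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\delta:=\min\{\frac{M_0}{100},\frac{M_0-M_1}3\}$. Fix an even $0\le\zeta\in C_c^\infty(\R)$ with $\int\zeta=1$ and $\{\zeta>0\}=(-1,1)$, and put
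\[
u_0(s):=\frac{M_0}\ell\,\zeta\Big(\frac{s-\sigma_0}\ell\Big),\qquad\ell:=\ell_0\sigma_0^{q/m}.
\]
On $\{\delta\le w_0\le M_0-\delta\}$ the factor $\zeta$ is bounded below in terms of $\delta/M_0$. So if $\ell<\frac{\sigma_0}2$, we have $a\Phi(u_0)\ge c\ell_0^{-m}$ on this set, with $c$ independent of $\sigma_0$ and $\ell_0$. We fix $\ell_0$ with $c\ell_0^{-m}\ge\frac{M_0^2}{16}$. Since $q>m$, indeed $\ell<\frac{\sigma_0}2$ for small $\sigma_0$. Then \eqref{D1} and \eqref{D2} hold with $L$ independent of $\sigma_0$, and Lemma~\ref{shell} applies.

Let $\varphi\in C^2(\Ombar)$ be constant near $0$, with $\partial_\nu\varphi=0$. By Lemmata~\ref{ell}, \ref{upper} and~\ref{shell},
\[
\frac{\mathrm d}{\mathrm dt}\io u\varphi=\io(\Phi\Delta\varphi+u\nabla v\cdot\nabla\varphi+f\varphi)
\]
is integrable over $(0,\tmax)$. Such $\varphi$ are dense in $C^0(\Ombar)$, so $u(\cdot,t)$ converges weakly-$*$ to a finite measure. By Lemma~\ref{upper}, this measure is absolutely continuous away from $0$. By Lemma~\ref{shell},
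\begin{equation}\label{dirac}
\liminf_{t\nearrow\tmax}w(s,t)\ge M_0-3\delta\ge M_1\qquad\text{for every }s>0.
\end{equation}
So its atom at the origin has mass at least $M_1$.

Finally, let $m=1$ and $\alpha=0$, and suppose there is a sink-free solution on $[0,T)$ with $T>\tmax$. By Lemma~\ref{uniq} and \eqref{dirac}, it satisfies $w(0+,\tmax)\ge M_1$. This contradicts Lemma~\ref{atom}.
\end{proof}

\begin{remark}\label{rates}
By \eqref{lower} and \eqref{thin}, the mass $M_0-6\delta$ lies in a shell of radius comparable to $(\tmax-t)^{1/n}$ on which $u\ge c|x|^{-2(n-1)/m}$. Thus the exponent in Lemma~\ref{upper} cannot be lowered. Such a shell loses mass at a rate of at least $c(\tmax-t)^{\frac\alpha n-\frac{\kappa q}m}$, which must be integrable in time. The bound on $\kappa$ in \eqref{range} is therefore necessary for a collapse with these rates.
\end{remark}

\section{The point sink: Proof of Theorem~\ref{th3}}

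\begin{proof}[Proof of Theorem~\ref{th3}]
By \eqref{epsmass} and Lemma~\ref{upper}, we have $u_\eps\le C(T)|x|^{-2(n-1)}$ in $\Omega\times(0,T)$, uniformly in $\eps\in(0,1)$. By Lemma~\ref{ell}, $\nabla v_\eps$ is also bounded away from the origin. Parabolic H\"older estimates \cite{LSU} thus yield a sequence along which $u_\eps\to u$ locally uniformly in $(\Ombar\setminus\{0\})\times[0,\infty)$.

By \eqref{epsmass}, $u$ belongs to $L^\infty_\loc([0,\infty);L^1(\Omega))\cap L^{1+\kappa}_\loc(\Ombar\times[0,\infty))$, and $u_\eps\to u$ in $L^1(\Omega\times(0,T))$ for every $T$. Hence $\nabla v_\eps\to\nabla v$ in the same space.

Along a further subsequence, the measures $(\mu u_\eps^{1+\kappa}+\eps u_\eps^3)\,\mathrm dx\,\mathrm dt$ converge weakly-$*$ on $\Ombar\times[0,\infty)$. Away from $\{x=0\}$ their limit is $\mu u^{1+\kappa}\,\mathrm dx\,\mathrm dt$. It therefore equals $\mu u^{1+\kappa}\,\mathrm dx\,\mathrm dt+\delta_0\otimes J$ for some Radon measure $J\ge0$.

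For a flat test function, $\nabla\varphi$ and $\Delta\varphi$ vanish near the origin. We may thus pass to the limit in the weak formulation for $u_\eps$ and obtain the asserted equation.

If $J=0$, then $u$ is a global sink-free solution. In the situation of Theorem~\ref{th1}\,(ii) this is excluded by Lemma~\ref{nonex}, and in that of Theorem~\ref{th2} by the last paragraph of its proof.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{A} N. D. Alikakos. $L^p$ bounds of solutions of reaction-diffusion equations. \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.
\bibitem{BFL} T. Black, M. Fuest, J. Lankeit. Relaxed parameter conditions for chemotactic collapse in logistic-type parabolic--elliptic Keller--Segel systems. \emph{Z. Angew. Math. Phys.} 72 (2021); arXiv:2005.12089.
\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, S. C. Venkataramani. Diffusion, attraction and collapse. \emph{Nonlinearity} 12 (1999), 1071--1098.
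\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen. Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher. \emph{J. Funct. Anal.} 285 (2023); arXiv:2112.15518.
\bibitem{Fl} G. Fl\"uchter. Formation and behavior of Dirac singularities in the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$. arXiv:2605.00110.
\bibitem{F20} M. Fuest. Blow-up profiles in quasilinear fully parabolic Keller--Segel systems. \emph{Nonlinearity} 33 (2020); arXiv:1909.12244.
\bibitem{F21} M. Fuest. Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening. \emph{NoDEA Nonlinear Differential Equations Appl.} 28 (2021); arXiv:2007.01184.
\bibitem{HMV} M. A. Herrero, E. Medina, J. J. L. Vel\'azquez. Finite-time aggregation into a single point in a reaction-diffusion system. \emph{Nonlinearity} 10 (1997), 1739--1754.
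\bibitem{JL} W. J\"ager, S. Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.
\bibitem{K} N. J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{L15} J. Lankeit. Eventual smoothness and asymptotics in a three-dimensional chemotaxis system with logistic source. \emph{J. Differential Equations} 258 (2015), 1158--1191.
\bibitem{LMZ} K. Lin, C. Mu, H. Zhong. A blow-up result for a quasilinear chemotaxis system with logistic source in higher dimensions. \emph{J. Math. Anal. Appl.} 464 (2018), 435--455.
\bibitem{LWZ} J. Liu, Y. Wang, T. Zhou. Finite time blowup for Keller--Segel equation with logistic damping in three dimensions. arXiv:2504.12231.
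\bibitem{Si} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{Tan} Y. Tanaka. Blow-up in a quasilinear parabolic--elliptic Keller--Segel system with logistic source. arXiv:2103.00159.
\bibitem{TW} J. I. Tello, M. Winkler. A chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations} 32 (2007), 849--877.
\bibitem{V} G. Viglialoro. Very weak global solutions to a parabolic--parabolic chemotaxis-system with logistic source. \emph{J. Math. Anal. Appl.} 439 (2016), 197--212.
\bibitem{W08} M. Winkler. Chemotaxis with logistic source: very weak global solutions and their boundedness properties. \emph{J. Math. Anal. Appl.} 348 (2008), 708--729.
\bibitem{W11} M. Winkler. Blow-up in a higher-dimensional chemotaxis system despite logistic growth restriction. \emph{J. Math. Anal. Appl.} 384 (2011), 261--272.
\bibitem{W18} M. Winkler. Finite-time blow-up in low-dimensional Keller--Segel systems with logistic-type superlinear degradation. \emph{Z. Angew. Math. Phys.} 69 (2018).
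\bibitem{W20} M. Winkler. The role of superlinear damping in the construction of solutions to drift-diffusion problems with initial data in $L^1$. \emph{Adv. Nonlinear Anal.} 9 (2020), 526--566.
\bibitem{W23} M. Winkler. $L^1$ solutions to parabolic Keller--Segel systems involving arbitrary superlinear degradation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023).
\bibitem{YF} J. Yan, M. Fuest. When do Keller--Segel systems with heterogeneous logistic sources admit generalized solutions? \emph{Discrete Contin. Dyn. Syst. Ser. B} 26 (2021); arXiv:2004.02153.
\end{thebibliography}

\end{document}
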